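\documentclass[10pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\scshape Definition}
\newtheorem{remark}[theorem]{\scshape Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of nonuniqueness of weak solutions\\ to the SQG equation}
\author{Claude}
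\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short, self-contained proof of the theorem of Buckmaster, Shkoller and Vicol on weak solutions of the inviscid and dissipative SQG equations with prescribed Hamiltonian, for the full range of exponents in that theorem. The perturbation is given by an explicit formula in which the velocity and the stress are frozen in time. The iteration uses no flow maps, transport estimates or commutator estimates.

\tableofcontents

\section{Introduction}

The surface quasi-geostrophic (SQG) equation describes the temperature $\theta$ on the boundary of a rotating, stratified fluid \cite{CMT,HPGS}. On $\TT^2=(\RR/2\pi\ZZ)^2$ it reads
\begin{equation}\label{eq:SQG}
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\gamma\theta=0,\qquad u=\nabla^\perp\Lambda^{-1}\theta ,
\end{equation}
where $\theta$ has zero mean, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The equation is inviscid if $\nu=0$ and dissipative if $\nu=1$. For smooth solutions the Hamiltonian $\int_{\TT^2}|\Lambda^{-1/2}\theta|^2\,dx$ is constant in the first case and nonincreasing in the second.

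\subsection{Weak solutions may have any Hamiltonian}

We use the notion of weak solution of Buckmaster, Shkoller and Vicol \cite{BSV}.

\begin{definition}[Weak solution]\label{def:weak}
Let $\theta\in L^2_{\rm loc}(\RR;\dot H^{-1/2}(\TT^2))$ and $v=\nabla^\perp\Lambda^{-2}\theta$. We call $\theta$ a weak solution of \eqref{eq:SQG} if
\begin{equation}\label{eq:weak}
\int_\RR \langle v^i,\partial_t\phi^i-\nu\Lambda^\gamma\phi^i\rangle+\langle\Lambda v^j,v^i\partial_j\phi^i\rangle-\tfrac12\langle\partial_iv^j,[\Lambda,\phi^i]v^j\rangle\,dt=0
\end{equation}
for all divergence-free $\phi\in C_c^\infty(\TT^2\times\RR;\RR^2)$.
\end{definition}

Our aim is a simple proof of the main result of \cite{BSV} (Theorems 1.2, 1.4 and 2.3 there).

\begin{theorem}[Buckmaster--Shkoller--Vicol]\label{thm:main}
Let $\HH\colon\RR\to[0,\infty)$ be smooth and compactly supported, let $\nu\in\{0,1\}$, and let
\[
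\tfrac12<\beta<\tfrac45,\qquad 0\le\gamma<2-\beta,\qquad 0<\sigma<\tfrac{\beta}{2-\beta}.
\]
Then \eqref{eq:SQG} has a weak solution $\theta$ such that $\Lambda^{-1}\theta$ and $v$ belong to $C^0_tC^\beta_x\cap C^\sigma_tC^0_x$, and
\[
\int_{\TT^2}|\Lambda^{-1/2}\theta(x,t)|^2\,dx=\HH(t)\qquad\text{for all }t\in\RR .
\]
\end{theorem}

These solutions vanish outside the support of $\HH$. Hence the zero datum has infinitely many weak solutions.

\begin{remark}[The regularity class]
In \cite{BSV} the class is written $C^\sigma_tC^\beta_x$. What is proved in \cite[Section 3.4]{BSV} is H\"older continuity in each variable separately, as stated above. The notation cannot be read as the stronger space $C^\sigma(\RR;C^\beta(\TT^2))$, because the theorem would then be false. We show this in Appendix~\ref{app:joint}.
\end{remark}

\subsection{Earlier work}\label{sec:earlier}

Resnick \cite{Re} and Marchand \cite{Ma} constructed global weak solutions. De Lellis and Sz\'ekelyhidi \cite{DLS12} asked about uniqueness, and \cite{BSV} answered by convex integration. Isett and Ma \cite{IM21} gave a second proof of inviscid nonuniqueness for $\beta<4/5$, working directly with $\theta$. Cheng, Kwon and Li \cite{CKL} found a short construction of steady solutions, which is limited to $\beta<2/3$. For the inviscid equation, Dai, Giri and Radu \cite{DGR} and Isett and Looi \cite{IL} reached the sharp range $\beta<1$ by a much longer Newton--Nash iteration. We do not recover that range. Bru\`e, Jin and Nguyen \cite{BJN} recently proved nonuniqueness in $L^p$ for some $p>4/3$.

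We use no result of these papers, but we use several of their ideas. From \cite{BSV} we take the geometric growth of frequencies, the two alternating families of frequency-localized waves, and the way the Hamiltonian is prescribed. The scalar form of the relaxed equation and the use of only two directions at a time come from \cite{IM21,CKL}, and the operator $\DD$ below comes from \cite{DGR}. The double divergence structure of the nonlinearity is due to Isett and Ma \cite{IM24}, and Lemma~\ref{lem:T} is an explicit version of it. The algebraic identity in its proof also appears in \cite[Lemma 2.1]{DGR}. Lemma~\ref{lem:symbol} is the elementary, linear-phase case of the microlocal lemmas of \cite{IV,IM21}. Bulut, Huynh and Palasek \cite{BHP} observed that for SQG ordinary time derivatives can replace material derivatives; see also \cite{IL}. Waves that drift with a locally constant velocity go back to \cite{DLS13}.

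The time-dependent H\"older constructions \cite{BSV,IM21,DGR,IL} all transport their phases by the flow of the previous velocity. Our main point is that this is unnecessary for $\beta<4/5$. Once the flow is removed, every error can be estimated in a single norm, using Bernstein's inequality and Lemma~\ref{lem:symbol}.

\section{Outline of the proof}

\subsection{The SQG nonlinearity in divergence form}

Our unknown is the stream function $f=\Lambda^{-1}\theta$. For functions $f,g$ of zero mean and a matrix field $R$, set
\[
N(f,g)=\nabla^\perp f\cdot\nabla\Lambda g,\qquad
T(f,g)=\int_0^\infty\nabla e^{-s\Lambda}f\otimes\nabla e^{-s\Lambda}g\,ds,\qquad
\DD R=\partial_i^\perp\partial_jR^{ij}.
\]
Thus $u\cdot\nabla\theta=N(f,f)$. The function $e^{-s\Lambda}f$ is the harmonic extension of $f$, and $T(f,f)$ is its horizontal stress, integrated over the depth $s$. By Cauchy--Schwarz and Plancherel,
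\begin{equation}\label{eq:TL1}
\norm{T(f,g)}_{L^1}\lesssim\norm f_{\dot H^{1/2}}\norm g_{\dot H^{1/2}} .
\end{equation}

\begin{lemma}\label{lem:T}
For complex trigonometric polynomials $f,g$ of zero mean,
\[
N(f,g)+N(g,f)=\DD\big(T(f,g)+T(g,f)\big),\qquad \int_{\TT^2}f\Lambda g\,dx=2\int_{\TT^2}\tr T(f,g)\,dx .
\]
\end{lemma}

\begin{proof}
It suffices to take $f=e^{i\xi\cdot x}$ and $g=e^{i\eta\cdot x}$. Then
\begin{equation}\label{eq:Tsymbol}
T(f,g)=-\frac{\xi\otimes\eta}{|\xi|+|\eta|}\,fg .
\end{equation}
This gives the second identity, both sides of which vanish unless $\eta=-\xi$. It also gives
\[
\DD\big(T(f,g)+T(g,f)\big)=(\eta^\perp\cdot\xi)\frac{(\eta+\xi)\cdot(\eta-\xi)}{|\xi|+|\eta|}\,fg=(\eta^\perp\cdot\xi)(|\eta|-|\xi|)\,fg ,
\]
which equals $N(f,g)+N(g,f)$.
\end{proof}

An integration by parts, written out in Appendix~\ref{app:weak}, shows that $\theta=\Lambda f$ satisfies Definition~\ref{def:weak} if and only if
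\begin{equation}\label{eq:divform}
\partial_t\Lambda f+\DD T(f,f)+\nu\Lambda^{1+\gamma}f=0\qquad\text{in the sense of distributions.}
\end{equation}

\subsection{The main ideas of the proof}

We build $f$ as a sum of waves with frequencies $\lambda_q=\ell^q$ and amplitudes $A_q$ proportional to $\lambda_q^{-\alpha}$, where $\alpha$ is slightly larger than $\beta$. The velocities $\lambda_qA_q$ increase with $q$, so the last wave dominates the velocity $u_q$. As a result, the approximate solution at stage $q$ has a single time scale $\omega_q^{-1}$, where $\omega_q=\lambda_q^2A_q$. Over a time $\tau=\delta/\omega_q$, the velocity and the stress both change by a relative amount $\delta$.

We therefore freeze them at the times $t_j=j\tau$, and give the next wave the explicit phase
\[
\lambda_{q+1}\,k\cdot\big(x-(t-t_j)\,u_q(x,t_j)\big).
\]
Freezing produces errors of relative size $\delta$. Switching the waves on and off produces errors of relative size $(\tau\omega_{q+1})^{-1}=\ell^{\alpha-2}/\delta$. For $\delta=\ell^{-3/5}$ both are at most $\delta$. The iteration has to gain a factor $\ell^{1-2\alpha}$ at each step, and $\delta\ll\ell^{1-2\alpha}$ holds precisely when $\alpha<4/5$.

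\subsection{Notation}

Constants implied by $\lesssim$ do not depend on $\ell$, $q$ or $j$. The notation $o(\cdot)$ refers to the limit $\ell\to\infty$, uniformly in $q$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. We measure all functions of $(x,t)$, or of $t$ alone, in the norms
\[
\norm F_q=\sup|F|+\omega_q^{-1}\sup|\partial_tF| .
\]
They satisfy $\norm{FG}_q\le\norm F_q\norm G_q$ and $\norm F_{q+1}\le\norm F_q$.

Convolution in $x$ commutes with $\partial_t$, so Bernstein's inequalities hold in these norms. If $F$ has spectrum in $\{|\xi|\le3\lambda\}$, then $\norm{\nabla F}_q\lesssim\lambda\norm F_q$. If $F$ has spectrum in $\{\lambda/2\le|\xi|\le3\lambda\}$, and $m$ is smooth away from $0$ and homogeneous of degree $d$, then $\norm{m(D)F}_q\lesssim\lambda^d\norm F_q$.

\section{Convex integration scheme}

We construct smooth real solutions of the relaxed equation
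\begin{equation}\label{eq:relaxed}
\partial_t\Lambda f_q+N(f_q,f_q)+\nu\Lambda^{1+\gamma}f_q=\DD R_q
\end{equation}
on $\TT^2\times\RR$, where $R_q$ is symmetric, trace-free and of zero spatial mean. The part of the Hamiltonian that is still missing is
\[
h_q(t)=\HH(t)-\int_{\TT^2}f_q\Lambda f_q\,dx .
\]

\subsection{Parameters}

Fix $\alpha$ with $\beta<\alpha<\min(4/5,\,2-\gamma)$. Let $\ell$ be a large multiple of $5$, and set
\[
\delta=\ell^{-3/5},\qquad \eps=\frac1{\log\ell},\qquad
\lambda_q=\ell^q,\qquad A_q=\ell\lambda_q^{-\alpha},\qquad \omega_q=\lambda_q^2A_q,\qquad r_q=\eps\lambda_{q+1}A_{q+1}^2 .
\]
The factor $\eps$ only serves to absorb constants. We have $\omega_{q+1}=\ell^{2-\alpha}\omega_q$ and $r_{q+1}=\ell^{1-2\alpha}r_q$. Since $1/2<\alpha<4/5$, it follows that
\begin{equation}\label{eq:param}
\omega_q\le\delta^2\omega_{q+1},\qquad r_{q+1}=o(r_q),\qquad \delta r_q\le\delta\lambda_{q+1}A_{q+1}^2=o(\eps r_{q+1}).
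\end{equation}

\subsection{Inductive assumption}

At stage $q$ we assume the following.
\begin{itemize}
\item[\bf(a)] $f_q=w_1+\dots+w_q$, where $w_n$ has spectrum in $\{\lambda_n/2\le|\xi|\le3\lambda_n\}$ and $\norm{w_n}_n\le A_n$.
\item[\bf(b)] $R_q$ has spectrum in $\{|\xi|\le3\lambda_q\}$ and $\norm{R_q}_q\le\eps r_q$.
\item[\bf(c)] $h_q\ge0$ and $\norm{h_q}_q\le r_q$. Moreover, $R_q(\cdot,t)=0$ whenever $h_q(t)\le r_q/4$.
\end{itemize}

\subsection{Inductive step}

\begin{proposition}[Main Proposition]\label{prop:main}
Let $\ell$ be sufficiently large, independently of $q$. If $(f_q,R_q)$ solves \eqref{eq:relaxed} and satisfies {\rm(a)--(c)}, then there are $w_{q+1}$ and $R_{q+1}$ such that $(f_q+w_{q+1},R_{q+1})$ solves \eqref{eq:relaxed} and satisfies {\rm(a)--(c)} at stage $q+1$.
\end{proposition}

We verify (a), (b) and (c) in Sections~\ref{sec:pert}, \ref{sec:stress} and \ref{sec:ham} respectively.

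\subsection{Proof of Theorem~\ref{thm:main}}

Start from $f_0=0$ and $R_0=0$. Assumptions (a)--(c) hold for large $\ell$, since $h_0=\HH$, $\omega_0=\ell$ and $r_0=\eps\ell^{3-2\alpha}$. Now fix $\ell$ and iterate Proposition~\ref{prop:main}. By (a), Bernstein's inequality and interpolation,
\[
\norm{w_q}_{C^0_tC^\beta_x}+\norm{w_q}_{C^0_t\dot H^{1/2}_x}\lesssim A_q\lambda_q^\beta=\ell\lambda_q^{\beta-\alpha},\qquad
\norm{w_q}_{C^\sigma_tC^0_x}\lesssim A_q\omega_q^\sigma=\ell^{1+\sigma}\lambda_q^{(2-\alpha)\sigma-\alpha},
\]
and the same bounds hold for $\nabla^\perp\Lambda^{-1}w_q$. They are summable, because $\beta<\alpha$ and $\sigma<\alpha/(2-\alpha)$. Hence $f=\sum_qw_q$ and $v=\nabla^\perp\Lambda^{-1}f$ have the stated regularity, and $f_q\to f$ in $C^0_t\dot H^{1/2}_x$.

By Lemma~\ref{lem:T} we have $N(f_q,f_q)=\DD T(f_q,f_q)$, and by \eqref{eq:TL1} we have $T(f_q,f_q)\to T(f,f)$ in $C^0_tL^1_x$. Since $R_q\to0$ uniformly, $f$ solves \eqref{eq:divform}. Since $h_q\to0$, the Hamiltonian of $\theta=\Lambda f$ is $\HH$. \qed

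\section{The perturbation}\label{sec:pert}

In Sections~\ref{sec:pert}--\ref{sec:ham} the stage $q$ is fixed, $\ell$ is large, and we abbreviate
\[
\lambda=\lambda_{q+1},\qquad A=A_{q+1},\qquad \omega=\omega_{q+1}=\lambda^2A,\qquad \norm\cdot=\norm\cdot_{q+1},\qquad u=\nabla^\perp f_q,\qquad\theta=\Lambda f_q .
\]
We write $O(X)$ for a function $F$ with $\norm F\lesssim X$. The sequence $\lambda_nA_n$ grows geometrically, so (a) and Bernstein's inequality give
\begin{equation}\label{eq:u}
\norm u_q\lesssim\lambda_qA_q\le\lambda A,\qquad \norm{\nabla u}_q+\norm{\nabla\theta}_q\lesssim\omega_q .
\end{equation}

\subsection{Technical preliminaries}

\subsubsection{Directions}

For even $j$ let $\Omega_j=\{\pm(1,0),\pm(\frac35,\frac45)\}$, and for odd $j$ let $\Omega_j$ be the rotation of this set by a right angle. The union $\Omega=\Omega_0\cup\Omega_1$ consists of eight unit vectors $k$ with $\lambda k\in\ZZ^2$. Their mutual distances exceed $3/5$.

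The two directions in $\Omega_j$ are neither parallel nor perpendicular. Hence the corresponding trace-free parts $(k\otimes k)^\circ$ form a basis of the symmetric trace-free matrices. So there are linear functionals $L_k=L_{-k}$ such that every such matrix $R$ satisfies
\begin{equation}\label{eq:geom}
R=\sum_{k\in\Omega_j}L_k(R)\,(k\otimes k)^\circ\qquad\text{for each }j .
\end{equation}

\subsubsection{Time cutoffs}

Choose a real $\chi\in C_c^\infty((-1,1))$ with $\sum_{j\in\ZZ}\chi(t-j)^2=1$, and set
\[
\tau=\delta/\omega_q,\qquad t_j=j\tau,\qquad\chi_j(t)=\chi(t/\tau-j).
\]
Distinct cutoffs of the same parity have disjoint supports. By \eqref{eq:param} we have $\tau^{-1}\le\delta\omega$, so that $\chi_j=O(1)$ and $\chi_j'=O(\delta\omega)$. The cost of freezing a function $F$ at time $t_j$ is
\begin{equation}\label{eq:freeze}
\norm{\chi_j\,(F-F(\cdot,t_j))}\lesssim\delta\norm F_q .
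\end{equation}
Indeed, $|F-F(\cdot,t_j)|\le\tau\omega_q\norm F_q=\delta\norm F_q$ on $\supp\chi_j$. The time derivative of the product is therefore $\lesssim\omega_q\norm F_q\le\delta\omega\norm F_q$.

\subsubsection{Multipliers acting on waves}

Fix a real, even $p\in C_c^\infty(\{|\xi|<1/20\})$ with $p(0)=1$, and let $P=p(D/\lambda)$.

\begin{lemma}\label{lem:symbol}
Let $k\in\Omega$, let $B(x,t)$ be smooth, and let $W=e^{i\lambda k\cdot x}PB$. If $m$ is smooth away from $0$ and homogeneous of degree $d$, then
\begin{align}
m(D)W&=\lambda^dm(k)\,e^{i\lambda k\cdot x}B+O\big(\lambda^{d-1}\norm{\nabla B}\big),\label{eq:lin}\\
T(W,\overline W)&=\tfrac\lambda2|B|^2\,k\otimes k+O\big(\norm B\norm{\nabla B}\big).\label{eq:bilin}
\end{align}
\end{lemma}

\begin{proof}
Expanding $B$ in Fourier series and using \eqref{eq:Tsymbol}, we find
\begin{align*}
m(D)W&=\lambda^de^{i\lambda k\cdot x}\int_{\RR^2}K_1(y)B(x-y/\lambda)\,dy,
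&\widehat K_1(\xi)&=m(k+\xi)p(\xi),\\
T(W,\overline W)&=\lambda\int_{\RR^4}K_2(y,z)B(x-y/\lambda)\overline B(x-z/\lambda)\,dy\,dz,
&\widehat K_2(\xi,\eta)&=\frac{(k+\xi)\otimes(k-\eta)}{|k+\xi|+|k-\eta|}\,p(\xi)p(\eta).
\end{align*}
The kernels are Schwartz functions that do not depend on $\lambda$, with $\int K_1=m(k)$ and $\int K_2=\frac12k\otimes k$. Both claims now follow from $\norm{B(\cdot-y/\lambda)-B}\le\lambda^{-1}|y|\,\norm{\nabla B}$.
\end{proof}

\subsection{Construction of the perturbation}

For $j\in\ZZ$ and $k\in\Omega_j$ define
\begin{gather}
\rho_j=\frac1{32\pi^2}\Big(h_q(t_j)-\frac{r_{q+1}}2\Big)_+,\qquad
a_{j,k}(x)=\Big(\frac2\lambda\big(\rho_j-L_k(R_q(x,t_j))\big)\Big)^{1/2},\label{eq:a}\\
\psi_{j,k}(x,t)=\exp\big(-i\lambda(t-t_j)\,k\cdot u(x,t_j)\big).\notag
\end{gather}
If $R_q(\cdot,t_j)=0$, then $a_{j,k}$ is a constant, possibly zero. Otherwise $h_q(t_j)>r_q/4$ by (c), so $\rho_j$ is comparable to $r_q$, while $|L_k(R_q)|\lesssim\eps r_q$ by (b). The radicand is then comparable to $r_q/\lambda=\eps A^2$. In both cases $a_{j,k}$ is smooth, and (b) with Bernstein's inequality gives
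\begin{equation}\label{eq:abound}
|a_{j,k}|\lesssim\eps^{1/2}A,\qquad|\nabla a_{j,k}|\lesssim\lambda_qA\le\delta\lambda A .
\end{equation}
The perturbation $w=w_{q+1}$ is
\begin{equation}\label{eq:w}
w=\sum_{k\in\Omega}W_k,\qquad W_k=e^{i\lambda k\cdot x}PB_k,\qquad B_k=\sum_{j\,:\,k\in\Omega_j}\chi_j\,a_{j,k}\,\psi_{j,k}.
\end{equation}
The terms in $B_k$ have disjoint supports in time. Since $B_{-k}=\overline{B_k}$, we have $W_{-k}=\overline{W_k}$, and $w$ is real. The spectrum of $W_k$ lies within distance $\lambda/20$ of $\lambda k$.

\subsection{Bounds on the perturbation}

\begin{lemma}\label{lem:B}
For each $k\in\Omega$,
\[
\norm{B_k}\lesssim\eps^{1/2}A,\qquad
\norm{\nabla B_k}+\omega^{-1}\norm{\nabla\partial_tB_k}\lesssim\delta\lambda A,\qquad
\norm{(\partial_t+i\lambda k\cdot u)B_k}\lesssim\delta\omega A .
\]
\end{lemma}

\begin{proof}
Write $U_j=\lambda k\cdot u(\cdot,t_j)$, so that $\partial_t^n\psi_{j,k}=(-iU_j)^n\psi_{j,k}$. By \eqref{eq:u} we have $|U_j|\lesssim\omega$ and $|\nabla U_j|\lesssim\lambda\omega_q\le\delta\lambda\omega$. On $\supp\chi_j$ we also have $|\nabla\psi_{j,k}|\le\tau|\nabla U_j|\lesssim\delta\lambda$. The amplitudes $a_{j,k}$ do not depend on $t$ and obey \eqref{eq:abound}, and $|\partial_t^n\chi_j|\lesssim\omega^n$. The product rule therefore gives
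\[
|\partial_t^nB_k|\lesssim\omega^n\eps^{1/2}A,\qquad|\nabla\partial_t^nB_k|\lesssim\omega^n\delta\lambda A\qquad(n=0,1,2),
\]
which proves the first two bounds. For the third, we compute
\[
(\partial_t+i\lambda k\cdot u)B_k=\sum_{j\,:\,k\in\Omega_j}\Big(\chi_j'+i\lambda\chi_j\,k\cdot\big(u-u(\cdot,t_j)\big)\Big)a_{j,k}\psi_{j,k}.
\]
The bracket is $O(\delta\omega)$ by \eqref{eq:freeze} and \eqref{eq:u}, and $a_{j,k}\psi_{j,k}=O(A)$.
\end{proof}

In particular $\norm w\lesssim\eps^{1/2}A$. Hence $\norm w\le A$ for large $\ell$, which is (a) at stage $q+1$. Combining Lemmas~\ref{lem:symbol} and \ref{lem:B}, we also obtain
\begin{equation}\label{eq:expand}
\begin{aligned}
\nabla^\perp W_k&=i\lambda k^\perp e^{i\lambda k\cdot x}B_k+O(\delta\lambda A),\\
\nabla\Lambda W_k&=i\lambda^2k\,e^{i\lambda k\cdot x}B_k+O(\delta\lambda^2A),\\
\partial_t\Lambda W_k&=\lambda\,e^{i\lambda k\cdot x}\partial_tB_k+O(\delta\lambda^3A^2).
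\end{aligned}
\end{equation}

\section{The Reynolds stress error}\label{sec:stress}

Let $S=\sum_{k\in\Omega}T(W_k,W_{-k})$. This matrix field is real and symmetric, and has spectrum in $\{|\xi|\le\lambda/10\}$. Lemma~\ref{lem:T} gives $\sum_kN(W_k,W_{-k})=\DD S$. Inserting $f_{q+1}=f_q+w$ in the left side of \eqref{eq:relaxed} thus yields $\DD(R_q+S)+E$, where
\[
E=\underbrace{(\partial_t+u\cdot\nabla)\Lambda w}_{E_T}+\underbrace{\nabla^\perp w\cdot\nabla\theta}_{E_N}+\underbrace{\nu\Lambda^{1+\gamma}w}_{E_D}+\underbrace{\sum_{k+k'\ne0}N(W_k,W_{k'})}_{E_O}.
\]
The spectrum of $E$ lies in $\{\lambda/2\le|\xi|\le3\lambda\}$. This is because $u$ and $\theta$ have spectrum in $\{|\xi|\le3\lambda/\ell\}$, and $|k+k'|>3/5$ in the last sum. We show that each of the four terms is $O(\delta\lambda^3A^2)$.

\subsection{Transport error}

By \eqref{eq:expand}, \eqref{eq:u} and the last bound of Lemma~\ref{lem:B},
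\[
E_T=\lambda\sum_ke^{i\lambda k\cdot x}(\partial_t+i\lambda k\cdot u)B_k+O(\delta\lambda^3A^2)=O(\delta\lambda^3A^2).
\]

\subsection{Nash and dissipation errors}

We have $\omega_q\le\delta\omega$ and $\lambda^\gamma\le\lambda^{2-\alpha}=\omega/\ell\le\delta\omega$. Hence Bernstein's inequality and \eqref{eq:u} give
\[
\norm{E_N}+\norm{E_D}\lesssim\lambda A\,(\omega_q+\lambda^\gamma)\lesssim\delta\lambda^3A^2 .
\]

\subsection{Oscillation error}

By \eqref{eq:expand},
\[
E_O=-\lambda^3\sum_{k+k'\ne0}(k^\perp\cdot k')\,e^{i\lambda(k+k')\cdot x}B_kB_{k'}+O(\delta\lambda^3A^2).
\]
The sum vanishes, because its terms are antisymmetric in $(k,k')$.

For the low-frequency part $S$, we use \eqref{eq:bilin}, Lemma~\ref{lem:B} and \eqref{eq:a} to get
\begin{equation}\label{eq:S}
S=S_0+O(\delta\lambda A^2),\qquad S_0=\frac\lambda2\sum_{k\in\Omega}|B_k|^2\,k\otimes k=\sum_j\chi_j^2\sum_{k\in\Omega_j}\big(\rho_j-L_k(R_q(\cdot,t_j))\big)\,k\otimes k .
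\end{equation}

\subsection{The new Reynolds stress}

Let $\Pi$ take the trace-free part of a matrix field and subtract its spatial mean. Then $\DD\Pi=\DD$, since $\DD$ annihilates constants and scalar multiples of the identity. The operator
\[
\DD^{-1}=\Delta^{-2}\big(\nabla^\perp\otimes\nabla+\nabla\otimes\nabla^\perp\big)
\]
has order $-2$, takes values in symmetric trace-free matrices, and is a right inverse of $\DD$ on functions of zero mean. So \eqref{eq:relaxed} holds at stage $q+1$ with
\begin{equation}\label{eq:Rnew}
R_{q+1}=R_q+\Pi S+\DD^{-1}E .
\end{equation}
This field is symmetric and trace-free, has zero mean, and has spectrum in $\{|\xi|\le3\lambda\}$.

The numbers $\rho_j$ do not depend on $x$, and $R_q$ has zero mean. Hence \eqref{eq:geom} gives $\Pi S_0=-\sum_j\chi_j^2R_q(\cdot,t_j)$, and therefore
\[
R_{q+1}=\sum_j\chi_j^2\big(R_q-R_q(\cdot,t_j)\big)+\Pi(S-S_0)+\DD^{-1}E .
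\]
The three terms are $O(\delta\lambda A^2)$, by \eqref{eq:freeze}, \eqref{eq:S} and Bernstein's inequality respectively. By \eqref{eq:param} we conclude that $\norm{R_{q+1}}\le\eps r_{q+1}$ for large $\ell$. This is (b) at stage $q+1$.

\section{The Hamiltonian increment}\label{sec:ham}

The spectra of $f_q$ and $w$ are disjoint. By Lemma~\ref{lem:T} and \eqref{eq:S},
\[
h_q-h_{q+1}=\sum_k\int_{\TT^2}W_k\Lambda W_{-k}\,dx=2\int_{\TT^2}\tr S\,dx=32\pi^2\sum_j\chi_j^2\rho_j+O(\delta\lambda A^2).
\]
Here we used that $\Omega_j$ has four elements and that $R_q$ has zero mean. We now apply \eqref{eq:freeze} to $h_q$, insert the definition of $\rho_j$, and use \eqref{eq:param}. This gives
\begin{equation}\label{eq:h}
\norm{h_{q+1}-g}=o(r_{q+1}),\qquad\text{where}\quad g=\sum_j\chi_j^2\min\big(h_q(t_j),\tfrac12r_{q+1}\big).
\end{equation}
Since $0\le g\le r_{q+1}/2$ and $|g'|\lesssim\delta\omega r_{q+1}$, we obtain $\norm{h_{q+1}}\le r_{q+1}$ for large $\ell$.

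It remains to consider a time $t$ with $h_{q+1}(t)\le r_{q+1}/4$, and to show that $h_{q+1}(t)\ge0$ and $R_{q+1}(\cdot,t)=0$. By \eqref{eq:h} we have $g(t)\le r_{q+1}/3$. Hence $h_q(t_j)\le r_{q+1}/3$ for some $j$ with $|t-t_j|<\tau$. Within distance $2\tau$ of $t_j$, the function $h_q$ differs from $h_q(t_j)$ by at most $2\delta r_q=o(r_{q+1})$. Therefore
\[
h_q<r_{q+1}/2\le r_q/4\qquad\text{on }[t-\tau,t+\tau].
\]
By (c), $R_q$ vanishes on this interval. For every $t_i$ in the interval we also have $\rho_i=0$, and so $a_{i,k}=0$. All other cutoffs vanish near $t$, so $w=0$ near $t$. It follows that $h_{q+1}(t)=h_q(t)\ge0$, and \eqref{eq:Rnew} gives $R_{q+1}(\cdot,t)=R_q(\cdot,t)=0$.

This is (c) at stage $q+1$, and the proof of Proposition~\ref{prop:main} is complete. \qed

\appendix
\section{Appendix}

\subsection{The weak formulation}\label{app:weak}

We check that \eqref{eq:weak} and \eqref{eq:divform} are equivalent. The divergence-free test fields are those of the form $\phi=\nabla^\perp\varphi+c(t)$. Since $v$ has zero mean and $\nabla^\perp\cdot v=-\theta$, the linear term in \eqref{eq:weak} equals $\langle\theta,\partial_t\varphi-\nu\Lambda^\gamma\varphi\rangle$.

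Suppose first that $f$ is a trigonometric polynomial, and recall that $\Lambda v=u=\nabla^\perp f$. The symmetry of $\Lambda$ and $\Div\phi=0$ give $\langle\partial_iv^j,[\Lambda,\phi^i]v^j\rangle=-2\int\phi^iu^j\partial_iv^j$. The two quadratic terms in \eqref{eq:weak} thus add up to
\[
-\int\phi^iu^j(\partial_jv^i-\partial_iv^j)=-\int\theta\,\nabla f\cdot\phi=-\int\varphi\,N(f,f)=-\langle\DD T(f,f),\varphi\rangle .
\]
The constant $c$ drops out because $\int\Lambda f\,\nabla f=0$.

The last expression is continuous in $f\in\dot H^{1/2}$ by \eqref{eq:TL1}. So are the quadratic terms in \eqref{eq:weak}: multiplication by a smooth function and the operator $[\Lambda,\phi^i]$ are bounded on $H^{1/2}$, by Young's inequality on the Fourier side and $\big||\xi|-|\eta|\big|\le|\xi-\eta|$. The identity therefore extends to all $f\in\dot H^{1/2}$, and the equivalence follows.

\subsection{The two H\"older exponents cannot be attained jointly}\label{app:joint}

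This subsection is not used in the proof of Theorem~\ref{thm:main}. The exponents $\beta=3/4$, $\gamma=6/5$ and $\sigma=4/7$ are admissible in that theorem, and so is a profile with $\HH(t)=t^2$ near $t=0$.

\begin{proposition}
For these data and $\nu=1$, no weak solution with Hamiltonian $\HH$ has $\Lambda^{-1}\theta\in C^\sigma(\RR;C^\beta(\TT^2))$.
\end{proposition}

\begin{proof}
Suppose that $f=\Lambda^{-1}\theta$ is such a solution, and let constants depend on $f$. Then $f(0)=0$. For small $t>0$ we have $\norm{f(t)}_{C^\beta}\lesssim t^\sigma$, while $\norm{f(t)}_{\dot H^{1/2}}$ is comparable to $t$. The Poisson kernel gives $\norm{\nabla e^{-s\Lambda}f}_{L^\infty}\lesssim\min(s^{\beta-1},s^{-1})\norm f_{C^\beta}$, which is square integrable in $s$. By Cauchy--Schwarz,
\[
\norm{T(f,f)(t)}_{L^2}\lesssim\norm{f(t)}_{C^\beta}\norm{f(t)}_{\dot H^{1/2}}\lesssim t^{1+\sigma}.
\]
For dyadic $\mu\ge1$, let $f_\mu$ be the part of $f$ with frequencies $\mu\le|\xi|<2\mu$. Duhamel's formula for \eqref{eq:divform} and the $C^\beta$ bound give, respectively,
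\[
\norm{f_\mu(t)}_{\dot H^{1/2}}\lesssim\mu^{3/2-\gamma}t^{1+\sigma}=\mu^{3/10}t^{11/7},\qquad
\norm{f_\mu(t)}_{\dot H^{1/2}}\lesssim\mu^{1/2-\beta}t^\sigma=\mu^{-1/4}t^{4/7}.
\]
Summing the first bound over $\mu\le t^{-9/5}$ and the second over $\mu>t^{-9/5}$ yields $t\lesssim t^{361/350}+t^{143/140}$. This fails as $t\to0$.
\end{proof}

\end{document}
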